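\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HZ}{\mathrm{H}}
\newcommand{\KU}{\mathrm{K}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\Fin}{\mathrm{F}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\CstarRed}{\mathrm{C}^*_{\mathrm{r}}}
\newcommand{\Rel}[2]{\mathrm{R}^{\mathrm{spin}}_{#1}(#2)}
\newcommand{\Bord}[2]{\Omega^{\mathrm{spin}}_{#1}(#2)}
\newcommand{\betaa}{\beta^{(\mathrm{a})}}
\newcommand{\betat}{\beta^{(\mathrm{t})}}
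\newcommand{\betapsc}{\beta^{(\mathrm{psc})}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\cx}{c}

\title{Positive scalar curvature, group homology and M\"obius inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'arcenas and Zeidler lifted Matthey's maps, which send low-degree group homology to the K-theory of the group $\Cstar$-algebra, to the relative group in Stolz' positive scalar curvature sequence.
We give a short proof of their theorem that does not rely on the results of Botvinnik and Gilkey or on a real version of the delocalized Chern character.
For a cyclic group with generator $g$, one sphere bundle produces the relative index $\sum_{n\neq 0}n^{-d}g^n$ in dimension $2d$.
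M\"obius inversion turns this series into $g+(-1)^dg^{-1}$, and the theorem follows by taking products.
\end{abstract}

\maketitle

\section{Introduction}

For a discrete group $\Gamma$, the map from Stolz' positive scalar curvature (psc) sequence to the analytic surgery sequence \cite{PS14,XY14} contains the square
\[
\begin{tikzcd}
\Bord{n}{\B\Gamma} \rar \dar & \Rel{n}{\B\Gamma} \dar{\alpha}\\
\KO_n(\B\Gamma) \rar & \KO_n(\CstarRed\Gamma).
\end{tikzcd}
\]
A cycle for \emph{Stolz' relative group} $\Rel{n}{\B\Gamma}$ is a compact spin $n$-manifold $W$ with a map to $\B\Gamma$ and a psc metric on $\partial W$.
To define the \emph{relative index} $\alpha$, one attaches an infinite cylinder to $W$ and takes the index of the Dirac operator twisted by the Mishchenko bundle.
The image of $\alpha$ gives lower bounds for the number of concordance classes of psc metrics, so one would like to know how large it is.

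For finite groups, Botvinnik and Gilkey \cite{BG95} settled this question rationally in dimensions $n\geq 6$, in the language of eta invariants.
B\'arcenas and Zeidler \cite{BZ18} passed from finite groups to arbitrary groups, in homological degrees up to two.
They translate the theorem of Botvinnik and Gilkey into K-theory by way of the analytic structure group, and they construct a real version of the delocalized Chern character.
Xie, Yu and Zeidler \cite{XYZ21} then treated all homological degrees and included dimension four.
Their proof combines the same real Chern character with a new bordism group and a realization theorem for cyclic groups.

We need some notation for the statement.
Let $\Fin\Gamma$ be the complex vector space on the elements of finite order in $\Gamma$, with the conjugation action.
For $q\in\{0,1\}$, let $\Fin^q\Gamma$ be the $(-1)^q$-eigenspace of the involution $\gamma\mapsto\gamma^{-1}$.
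Matthey \cite{Mat04} defined maps
\[
\betaa_p\colon \HZ_p(\Gamma;\Fin\Gamma)\to\KU_p(\CstarRed\Gamma)\otimes\C,\qquad p\in\{0,1,2\},
\]
which describe the Baum--Connes assembly map in low degrees.
We recall them in Section~\ref{sec:matthey}.
Write $\cx$ for complexification, and identify complex K-groups by Bott periodicity.
We abbreviate
\[
\alpha_\C:=(\cx\circ\,\alpha)\otimes\C\colon \Rel{n}{\B\Gamma}\otimes\C\to\KU_n(\CstarRed\Gamma)\otimes\C.
\]

\begin{thm}[{\cite[Theorem~1.1]{BZ18}}]\label{thm:main}
Let $\Gamma$ be a discrete group, $p\in\{0,1,2\}$, $q\in\{0,1\}$ and $k\geq 1$.
Then there is a linear map $\betapsc_{p,q,k}$ making the following diagram commute.
\[
\begin{tikzcd}
\HZ_p(\Gamma;\Fin^q\Gamma) \rar[hookrightarrow] \dar{\betapsc_{p,q,k}} & \HZ_p(\Gamma;\Fin\Gamma) \dar{\betaa_p}\\
\Rel{p+2q+4k}{\B\Gamma}\otimes\C \rar{\alpha_\C} & \KU_p(\CstarRed\Gamma)\otimes\C
\end{tikzcd}
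\]
\end{thm}

The statement in \cite{BZ18} also assumes $4k+2q\geq 6$.
As in \cite{XYZ21}, we do not need this.

The difficulty is to produce enough relative indices for a finite cyclic group $C=\langle g\rangle$.
We regard such indices as elements of the group algebra $\C[C]$.
The image of $\alpha_\C$ is then stable under \emph{all} power maps $g\mapsto g^a$, including the non-injective ones.
In dimension $2d$, a single sphere bundle shows that the image contains $\sum_{n\neq0}n^{-d}g^n$, and M\"obius inversion extracts $g+(-1)^dg^{-1}$ from this series.
No induction over subgroups or rank computation is needed, and the parity of $|C|$ plays no role.
Moreover, this element is exactly what Matthey's formula asks for, so we can stay in complex K-theory throughout.
We use none of the results of \cite{BG95,BZ18,XYZ21}.
Apart from Matthey's definition and standard properties of indices, the one substantial input is the equivariant Atiyah--Patodi--Singer theorem.

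\begin{rem}
The geometric ingredients are not new.
Lens spaces and lens space bundles, evaluated with Donnelly's formula, are used in \cite{BG95}; see also \cite[Section~2]{PSZ}.
Taking products with circles and surfaces is the idea of \cite{BZ18}.
Fixed sets of codimension four appear in \cite[Theorem~3.2]{XYZ21}, which is the closest earlier result to Proposition~\ref{prop:cyclic}.
We have not examined the details of its proof and claim no priority for steps the two arguments may share.
It is also classical to study values of derivatives of the cotangent through Dirichlet series; see for instance \cite{Mil83}.
Our contribution is the shorter route through the power maps and the identity \eqref{eq:moebius}.
\end{rem}

\section{Matthey's maps}\label{sec:matthey}

We write $\Cstar G$ for the maximal group $\Cstar$-algebra.
Every homomorphism $\phi\colon G\to\Gamma$ induces a map $\phi_*\colon\KU_*(\Cstar G)\to\KU_*(\CstarRed\Gamma)$.
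The relative index and the assembly map $\mu$ both lift to the maximal algebra, and the lifts are natural for all group homomorphisms (for $\mu$, see \cite{Val03}).
We denote the lifts by the same symbols.

Let $C=\langle g\rangle$ be cyclic of order $m\geq1$, and put $\omega=\eu^{2\pi\iu/m}$.
For $a\in\Z$, let $\psi_a$ be the endomorphism $h\mapsto h^a$ of $C$, extended linearly to $\C[C]$.
The group $\KU_0(\Cstar C)$ is the representation ring of $C$, and we identify
\begin{equation}\label{eq:ident}
\KU_0(\Cstar C)\otimes\C\cong\C[C],\qquad [V]\mapsto\frac1m\sum_{h\in C}\tr(h\,|\,V)\,h.
\end{equation}
This sends the class of a projection $P\in\C[C]$ to $\psi_{-1}(P)$.
Hence the map induced by $\psi_a$ on the left side is $\psi_a$ on the right side.
If $[\omega^l]$ denotes the character $g\mapsto\omega^l$, then orthogonality of characters gives
\begin{equation}\label{eq:generator}
\sum_{l=0}^{m-1}\omega^{-l}[\omega^l]=g.
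\end{equation}
For $q\in\{0,1\}$ we put
\[
z_q:=g+(-1)^qg^{-1}\in\C[C].
\]
(Other conventions for the index replace $V$ by its dual in \eqref{eq:ident}. This changes $z_q$ at most by a sign and does not affect the argument.)

Let $M$ be a point, a circle, or a closed oriented surface of positive genus, according as $p=0,1,2$, and let $\pi=\pi_1M$.
Choose a spin structure on $M$.
Let $[M]_\KU\in\KU_p(M)$ be the class of the Dirac operator, and let $\Ind(M)=\mu[M]_\KU\in\KU_p(\Cstar\pi)$ be its higher index.
Since $\pi$ is torsion-free, $\Fin(\pi\times C)$ is the trivial module $\C[C]$.
Thus a homomorphism $\phi\colon\pi\times C\to\Gamma$ gives classes
\[
\phi_*([M]\otimes z)\in\HZ_p(\Gamma;\Fin\Gamma),\qquad z\in\C[C].
\]

As $M$, $C$ and $\phi$ vary, the classes $\phi_*([M]\otimes g)$ span $\HZ_p(\Gamma;\Fin\Gamma)$.
Indeed, by Shapiro's lemma this space is the sum of the groups $\HZ_p(Z_\gamma;\C)$, where $\gamma$ runs through representatives of the conjugacy classes of finite order and $Z_\gamma$ is the centralizer.
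For $p\leq2$, each summand is spanned by images of classes $[M]$ under homomorphisms $\pi\to Z_\gamma$, and these extend to $\pi\times C$ by $g\mapsto\gamma$.

Matthey's map is $\betaa_p=(\mu\otimes\C)\circ\betat_p$, where $\betat_p$ is the linear map given by
\begin{equation}\label{eq:def}
\betat_p\bigl(\phi_*([M]\otimes g)\bigr)=\sum_{l=0}^{m-1}\omega^{-l}\,\phi_*\bigl([M]_\KU\times[\omega^l]\bigr);
\end{equation}
see \cite{Mat04}, or the summary in \cite[Section~3]{BZ18}.
We need nothing about $\betaa_p$ beyond this definition.

\begin{lem}\label{lem:matthey}
The space $\HZ_p(\Gamma;\Fin^q\Gamma)$ is spanned by the classes $\phi_*([M]\otimes z_q)$, and
\[
\betaa_p\bigl(\phi_*([M]\otimes z_q)\bigr)=\phi_*\bigl(\Ind(M)\times z_q\bigr).
\]
\end{lem}

\begin{proof}
The projection $\Fin\Gamma\to\Fin^q\Gamma$, $\gamma\mapsto\frac12(\gamma+(-1)^q\gamma^{-1})$, takes the spanning class $\phi_*([M]\otimes g)$ to $\frac12\phi_*([M]\otimes z_q)$.
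This proves the first claim.
Assembly is natural and respects external products, so \eqref{eq:generator} and \eqref{eq:def} give
\[
\betaa_p\bigl(\phi_*([M]\otimes g)\bigr)=\phi_*\bigl(\Ind(M)\times g\bigr).
\]
Replacing $\phi$ by $\phi\circ(\mathrm{id}\times\psi_{-1})$ gives the same formula with $g^{-1}$ in place of $g$.
The second claim follows by linearity.
\end{proof}

\section{Relative indices for cyclic groups}\label{sec:cyclic}

Fix $d\geq2$, and let $I\subseteq\C[C]$ be the image of $\alpha_\C$ on $\Rel{2d}{\B C}\otimes\C$.

\begin{prop}\label{prop:cyclic}
The subspace $I$ contains $g+(-1)^dg^{-1}$.
\end{prop}

We first state the index theorem that we use.
Let $X$ be a compact Riemannian spin manifold of even dimension, whose metric is a product near $\partial X$ and has psc on $\partial X$.
Let $C$ act on $X$ by isometries and on its spin structure.
After a cylinder is attached, the Dirac operator is Fredholm.
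Its index $\ind X$ is a virtual representation of $C$ and agrees with the Atiyah--Patodi--Singer index \cite[Section~3]{APS75}.
If $X$ is the $C$-covering of a cycle $W$ for $\Rel{2d}{\B C}$, then $\alpha_\C[W]=\ind X$.

Suppose that $h\in C$ has no fixed point on $\partial X$.
Donnelly's theorem \cite{Don78} states that
\begin{equation}\label{eq:donnelly}
\tr(h\,|\ind X)=A_h(X)-\tfrac12\eta_h(\partial X).
\end{equation}
About $\eta_h(\partial X)$ we need only that it depends on the Riemannian spin $C$-manifold $\partial X$ alone and is additive under disjoint unions.
The term $A_h(X)$ is the usual fixed point contribution \cite[Chapter~6]{BGV92}, and it vanishes if $h$ has no fixed points.
If the fixed set is a connected spin manifold $F$ with normal bundle $E$, then
\begin{equation}\label{eq:fixed}
A_h(X)=\pm\int_F\frac{\hat{\mathrm{A}}(F)}{\ch_h(S^+_E-S^-_E)}.
\end{equation}
Here $S_E^\pm$ are the half-spinor bundles of $E$, with the action of $h$ determined by its action on the spin structure of $X$.
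The sign depends only on the dimensions and on orientation conventions.

\begin{lem}\label{lem:series}
Let $s:=\sum_{n\in\Z\setminus\{0\}}n^{-d}g^n\in\C[C]$.
Then $s+\lambda\cdot1\in I$ for some $\lambda\in\C$.
\end{lem}

\begin{proof}
Let $F=(S^2)^{d-2}$, which is a point if $d=2$.
Let $L\to F$ be a Hermitian line bundle of degree one on each factor, and put $x=c_1(L)$.
Then $\hat{\mathrm{A}}(F)=1$ and $\int_Fx^{d-2}=(d-2)!$.
Let $D$ be the disc bundle of $E=L\oplus L^{-1}$, a manifold of dimension $2d$.
Let $g$ act on $E$ by $\operatorname{diag}(\omega,\omega^{-1})$.
This action fixes $F$ and is free on the complement of $F$.
Both the structure group of $E$ and the action of $C$ lie in the diagonal circle of $\mathrm{SU}(2)$, and $\mathrm{SU}(2)\subset\mathrm{SO}(4)$ lifts to $\mathrm{Spin}(4)$.
So $D$ is a spin $C$-manifold.
Up to their order, the half-spinor bundles of $E$ are $\Lambda^{\mathrm{even}}E=\C^2$, with trivial action, and $\Lambda^{\mathrm{odd}}E=E$.

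Give the fibre $D^4$ a rotationally symmetric psc metric that is a product near the boundary.
Together with a unitary connection on $L$ and a metric on $F$, it defines a $C$-invariant metric on $D$ that is a product near $Y:=\partial D$ and has totally geodesic fibres.
After shrinking the fibres, this metric has psc by O'Neill's formula \cite[9.70]{Bes87}.
Hence $\ind D=0$ by the Lichnerowicz formula.

The quotient $Y/C$ is a closed psc spin manifold with a map to $\B C$.
We have $\Bord{2d-1}{\B C}\otimes\Q=\Bord{2d-1}{\mathrm{pt}}\otimes\Q=0$.
So for some $N\geq1$, the union of $N$ copies of $Y/C$ bounds a spin manifold $W$ over $\B C$.
This defines a class $[W]\in\Rel{2d}{\B C}$.
Let $\widetilde W$ be the $C$-covering of $W$, and let $h=g^t$ with $0<t<m$.
Since $h$ has no fixed points on $\widetilde W$, applying \eqref{eq:donnelly} first to $\widetilde W$ and then to $D$ gives
\begin{equation}\label{eq:trace}
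\tr(h\,|\ind\widetilde W)=-\tfrac N2\,\eta_h(Y)=-N A_h(D).
\end{equation}

Put $u=x+2\pi\iu t/m$.
By \eqref{eq:fixed} and the partial fraction expansion $(\eu^u-2+\eu^{-u})^{-1}=\sum_{j\in\Z}(u+2\pi\iu j)^{-2}$,
\[
A_h(D)=\pm\int_F\frac{1}{\eu^u-2+\eu^{-u}}
=\pm\int_F\ \sum_{n\equiv t\ (m)}\Bigl(x+\frac{2\pi\iu n}{m}\Bigr)^{-2}.
\]
As a function of a complex variable $x$, the series converges uniformly near $0$, so we may take Taylor coefficients term by term.
The coefficient of $x^{d-2}$ in $(x+w)^{-2}$ is $(-1)^d(d-1)w^{-d}$.
Therefore
\[
A_h(D)=\kappa\sum_{n\equiv t\ (m)}n^{-d},\qquad \kappa=\pm(d-1)!\,\Bigl(\frac{m}{2\pi\iu}\Bigr)^d,
\]
where $\kappa\neq0$ does not depend on $t$.
By \eqref{eq:ident} and \eqref{eq:trace}, the elements $-\frac{m}{N\kappa}\alpha_\C[W]$ and $s$ of $\C[C]$ have the same coefficient at every $h\neq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cyclic}]
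Naturality of the relative index gives $\psi_a(I)\subseteq I$ for every $a\in\Z$.
We first deduce from Lemma~\ref{lem:series} that $s\in I$.
If $d$ is odd, then $\psi_{-1}(s)=-s$, so $2s=(s+\lambda\cdot 1)-\psi_{-1}(s+\lambda\cdot 1)\in I$.
If $d$ is even, consider a product of $d/2$ K3 surfaces with the constant map to $\B C$.
Its index is a non-zero multiple of the regular representation.
Thus $1\in I$, and again $s\in I$.

Let $\mob$ be the M\"obius function, so that $\sum_{a\mid n}\mob(a)$ is $1$ for $n=1$ and $0$ for $n>1$.
Write $s=\sum_{b\geq1}b^{-d}(g^b+(-1)^dg^{-b})$.
Since $d\geq2$, the double series below converges absolutely, and collecting the terms with $ab=n$ gives
\begin{equation}\label{eq:moebius}
\sum_{a\geq1}\frac{\mob(a)}{a^d}\,\psi_a(s)
=\sum_{a,b\geq1}\frac{\mob(a)}{(ab)^d}\bigl(g^{ab}+(-1)^dg^{-ab}\bigr)
=g+(-1)^dg^{-1}.
\end{equation}
Because $\psi_a$ depends only on $a$ modulo $m$, the left side is a linear combination of $\psi_1(s),\dots,\psi_m(s)$.
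So it lies in $I$.
\end{proof}

\section{Proof of the main result}

For $M$ as in Section~\ref{sec:matthey} and a cycle $W$ for $\Rel{2d}{\B C}$, the product $M\times W$ is a cycle for $\Rel{p+2d}{\B(\pi\times C)}$.
Here we scale up the metric on $M$ until $M\times\partial W$ has psc.
We use the standard product formula (compare \cite[Section~1.3.1]{EWZ})
\begin{equation}\label{eq:product}
\alpha_\C([M]\times y)=\Ind(M)\times\alpha_\C(y)\in\KU_p(\Cstar(\pi\times C))\otimes\C.
\end{equation}
As $C$ is finite, it can be seen directly.
The Dirac operator of the product is the sum of two anticommuting operators: the Mishchenko-twisted Dirac operator of $M$, and the Fredholm Dirac operator of $\widetilde W$ with its cylindrical end.
The sum is invertible on the orthogonal complement of the kernel of the second operator.
What remains is the first operator tensored with this kernel, a graded representation of $C$ whose class is $\ind\widetilde W$.

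\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=2k+q\geq2$.
By Lemma~\ref{lem:matthey}, we can choose a basis of $\HZ_p(\Gamma;\Fin^q\Gamma)$ consisting of classes of the form $v=\phi_*([M]\otimes z_q)$.
For each of them, Proposition~\ref{prop:cyclic} provides $y\in\Rel{2q+4k}{\B C}\otimes\C$ with $\alpha_\C(y)=z_q$.
Define
\[
\betapsc_{p,q,k}(v):=\phi_*([M]\times y)\in\Rel{p+2q+4k}{\B\Gamma}\otimes\C
\]
and extend linearly.
Naturality, \eqref{eq:product} and Lemma~\ref{lem:matthey} give
\[
\alpha_\C\bigl(\betapsc_{p,q,k}(v)\bigr)=\phi_*\bigl(\Ind(M)\times z_q\bigr)=\betaa_p(v)
\]
for every basis vector $v$.
\end{proof}

\end{document}
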